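\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Transparent obstacles from monostatic data]{Recovery of transparent magnetic obstacles from monostatic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a magnetic Schr\"odinger operator in $\R^n$, $n\ge3$, with self-adjoint transmission conditions on the boundary of a Lipschitz obstacle. Each wave is recorded only at the point from which it was emitted, and this point runs over an open set or a nowhere analytic hypersurface. We show that such data, on an interval of frequencies, determine a non-magnetic obstacle in free space, its transmission coefficients, and an arbitrary bounded electric potential inside it, even among magnetic competitors. If the current at the source is recorded as well, the magnetic field is also determined, provided that its flux through half-planes is less than $\pi/2$.
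\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $n\ge3$, and let $D\subset\R^n$ be a bounded open set with Lipschitz boundary whose exterior $D^+=\R^n\setminus\overline D$ is connected. Given compactly supported potentials $A\in L^\infty(\R^n,\R^n)$ and $q\in L^\infty(\R^n,\R)$, consider the operator $-(\nabla+iA)^2+q$ on $D^+\cup D$. The restrictions $u^+=u|_{D^+}$ and $u^-=u|_D$ are coupled by
\begin{equation}\label{trans}
u^+=au^-,\qquad (\p_\nu+iA\cdot\nu)u^+=b(\p_\nu+iA\cdot\nu)u^-+cu^-\quad\text{on }\p D.
\end{equation}
Here $\nu$ is the outer unit normal, $a,b\in C^{1,1}(\overline D)$ are positive with $ab=1$, and $c\in C(\p D,\R)$. More precisely, we work with the self-adjoint operator $H$ in $L^2(\R^n)$ given by the quadratic form
\begin{equation}\label{form}
\int_{D^+\cup D}\big(|(\nabla+iA)u|^2+q|u|^2\big)dx+\int_{\p D}bc\,|u^+|^2dS
\end{equation}
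on the pairs $(u^+,u^-)\in H^1(D^+)\times H^1(D)$ with $u^+=au^-$ on $\p D$. It depends on $a$ and $b$ only through their boundary values.

Set $K=\overline D\cup\supp A\cup\supp q$. For $x,y\notin K$, let $G^s(x,y;k)$ be the kernel of $(H-k^2)^{-1}-(-\Delta-k^2)^{-1}$. This is the scattered wave at $x$ due to a point source at $y$. It is smooth in $(x,y)$, and it continues meromorphically from $\operatorname{Im}k>0$ across the positive real axis, see Section \ref{sec_prel}. Our data are
\[
d(x,k)=G^s(x,x;k),\qquad J(x,k)=(\nabla_x-\nabla_y)G^s(x,y;k)\big|_{y=x}.
\]
We call $d$ the \emph{echo} and $J$ the \emph{current}. Both are monostatic: source and receiver are at the same point. Equalities of data for real $k$ are understood away from the discrete set of poles.

The inverse problem is to find the obstacle, the transmission coefficients and the potentials from these data. There are two obstructions. The first is the gauge transformation $A\mapsto A+\nabla\psi$, where $\psi$ is Lipschitz and vanishes in the region of observation. The second is reciprocity: replacing $A$ by $-A$ interchanges $x$ and $y$ in $G^s$ and leaves $d$ unchanged. The echo alone can therefore never determine a general magnetic field.

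For an oriented line $\ell=\{x+t\omega:t\in\R\}$, $\omega\in\Sp$, put
\[
\Phi_A(\ell)=\int_\R A(x+t\omega)\cdot\omega\,dt .
\]
This is the gauge invariant flux of the magnetic field through a half-plane bounded by $\ell$.

Below, $H_1$ and $H_2$ are two operators as above, and the associated objects carry the index $j=1,2$. We denote by $\Omega$ the unbounded component of $\R^n\setminus(K_1\cup K_2)$. We fix a nonempty open set $U\subset\Omega$ and a nonempty open interval $I\subset(0,\infty)$, and we shall refer to the following two alternatives.
\begin{itemize}
\item[(A)] $A_2=0$. No restriction is placed on $A_1$.
\item[(B)] $J_1=J_2$ on $U\times I$, and $|\Phi_{A_j}|<\pi/2$ on almost every line, $j=1,2$.
\end{itemize}

\begin{thm}\label{thm1}
Suppose that $A_j$ and $q_j$ vanish outside $D_j$, and that $a_j\ne1$ at every point of $\p D_j$, $j=1,2$. If $d_1=d_2$ on $U\times I$, then
\[
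D_1=D_2=:D,\qquad a_1=a_2,\quad b_1=b_2\quad\text{on }\p D .
\]
If in addition \textup{(A)} or \textup{(B)} holds, then
\[
c_1=c_2,\qquad q_1=q_2,\qquad A_1-A_2=\nabla\psi,
\]
where $\psi$ is a real Lipschitz function on $\R^n$ vanishing outside $D$.
\end{thm}

The obstacle need not be convex or connected. There is no condition of size, sign, symmetry or genericity on $c_j$ and $q_j$, and the jump $a_j$ may be arbitrarily large. When the obstacle is known, the potentials may be unknown on both sides of it.

\begin{thm}\label{thm2}
Suppose that $H_1$ and $H_2$ have the same $D$, $a$, $b$ and $c$. If $d_1=d_2$ on $U\times I$, and \textup{(A)} or \textup{(B)} holds, then $q_1=q_2$ and $A_1-A_2=\nabla\psi$ in $\R^n$, where $\psi$ is real, Lipschitz, and vanishes in $\Omega$.
\end{thm}

On $U\times I$ the data depend on $n+1$ variables. Analyticity reduces this to $n$, the number of variables in the unknown potentials.

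\begin{cor}\label{cor}
Theorems \ref{thm1} and \ref{thm2} remain true if $U$ is replaced by a $C^1$ hypersurface in $\Omega$ of which no open piece is real analytic.
\end{cor}

The conditions \eqref{trans} were studied by Isakov \cite{Is08} without magnetic potentials and by Krupchyk \cite{Kr} with them, see also \cite{Va}. These papers use one frequency, but all pairs of incident and outgoing directions, or all Cauchy data on a boundary patch. The recent advances on the local and anisotropic Calder\'on problems \cite{OAI,FK} likewise let source and receiver move independently.

Much less is known when source and receiver coincide, even without an interface. For plane wave backscattering by a potential there are generic local results \cite{ER}, results for ordered potentials and on the support \cite{St,HZZZ}, and uniqueness under a bound on angular derivatives \cite{RU14}. For point sources on a sphere, uniqueness is known for radial or ordered potentials \cite{Ra} and under a bound on angular derivatives \cite{RU15,Bl}. Liu \cite{Liu} determines a cavity from coincident sources and receivers in an open subset of it, using the boundary blow-up of the diagonal of the Green function. We know of no published result that recovers general potentials behind an unknown interface from monostatic data.

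Our results have definite limits. They do not settle the backscattering problem for plane waves, or for point sources on a single sphere. In contrast to \cite{Is08,Kr}, we use an interval of frequencies, and in Theorem \ref{thm1} the medium outside the obstacle must be free. We do not know whether the flux bound in (B) can be removed.

The obstacle is found by singular solutions, as in \cite{Is88,Is08,Liu}. The difficulty lies in seeing through it. We integrate the data over hyperplanes and continue analytically, and this yields averages of the \emph{forward} scattering amplitude at imaginary frequencies. Without an interface, forward scattering at high frequency gives X-ray transforms of the potentials, see \cite{EW,Ar}. An interface, however, is not a small perturbation at high frequency, and a line may cross a Lipschitz boundary infinitely often. We do not construct a parametrix. Instead, we show that along a sequence of frequencies the whole effect of the jump is a weight $w(\ell)$, which depends only on the line and is positive almost everywhere. The data then give identities such as
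\[
\int w\,(e^{i\Phi_{A_1}}-e^{i\Phi_{A_2}})\,Xf\,d\ell=0\quad\text{for all }f,
\]
where $X$ is the X-ray transform. Positivity of $w$ is enough to conclude from these, and $w$ never has to be computed.

Section \ref{sec_prel} contains the variational setting, and Section \ref{sec_obst} determines the obstacle. In Section \ref{sec_forward} we pass from backscattering to forward scattering. Section \ref{sec_high} constructs the weight $w$, and the proofs are completed in Section \ref{sec_inv}. An estimate for point sources is given in Appendix \ref{app}.

\section{Preliminaries}\label{sec_prel}

Throughout, $B_R$ is an open ball centered at the origin and containing $K_1\cup K_2$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$.

\subsection{The form of the transmission problem}
The operator $H$ equals $-\Delta$ outside $K$, and $1_{B_R}(H+i)^{-1}$ is compact by Rellich's theorem. For such operators the cut-off resolvent continues meromorphically from $\operatorname{Im}k>0$ to $\mathbb C$ when $n$ is odd, and to the logarithmic cover of $\mathbb C\setminus\{0\}$ when $n$ is even \cite[Theorem 1.1]{SZ}. Outside $K$ the kernel $G^s$ solves the Helmholtz equation in each variable, so the continuation holds pointwise, together with derivatives. Hence data that agree for $k\in I$ also agree for $k=i\kappa$, with $\kappa>0$ large. From now on $k=i\kappa$.

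Let $\sigma=1$ in $D^+$ and $\sigma=b$ in $D$, and set $\gamma=\sigma^2$. The map $v\mapsto\sigma v$ identifies $H^1(\R^n)$ with the domain of \eqref{form}. After an integration by parts in $D$, the operator $H+\kappa^2$ corresponds to the bilinear form
\[
\B(u,v)=\int\gamma\big((\nabla+iA)u\cdot(\nabla-iA)v+\kappa^2uv\big)dx+\int uv\,d\mu
\]
on $H^1(\R^n)$, where
\begin{equation}\label{mu}
d\mu=(\gamma q-1_D\,b\Delta b)\,dx+b(c+\p_\nu b)\,dS|_{\p D}.
\end{equation}
The transposed form $\B(v,u)$ is obtained by changing $A$ to $-A$. The trace inequality on a Lipschitz domain gives
\begin{equation}\label{trace}
\int|v|^2d|\mu|\le C\|v\|_{L^2(B_R)}\|v\|_{H^1(B_R)} .
\end{equation}
Therefore $\B(v,\overline v)\ge C^{-1}(\|\nabla v\|^2+\kappa^2\|v\|^2)$ when $\kappa\ge\kappa_0$, which we always assume.

\subsection{The scattering form}
Let $\B_0$ be the form of $-\Delta+\kappa^2$, and let $g_x$ be the decaying fundamental solution of this operator with pole at $x$. The difference $\W=\B-\B_0$ involves its arguments only on $K$. If $\varphi$ is of class $H^1$ near $K$, define $r_\varphi\in H^1(\R^n)$ by
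\[
\B(r_\varphi,v)=-\W(\varphi,v),\qquad v\in H^1(\R^n),
\]
and set
\[
T(\varphi,\varphi')=\W(\varphi+r_\varphi,\varphi').
\]
This bilinear form is bounded on $H^1$ of any neighborhood of $K$. Since $\B_0(r_\varphi,v)=-\W(\varphi+r_\varphi,v)$, we have $r_\varphi(x)=-T(\varphi,g_x)$ for $x\notin K$. In particular, $r_\varphi$ and $\nabla r_\varphi$ are $O(e^{-\kappa|x|})$ at infinity.

The wave generated by a point source at $y\notin K$ is $u_y=g_y+r_{g_y}$. Thus
\begin{equation}\label{GT}
G^s(x,y;i\kappa)=-T(g_y,g_x).
\end{equation}
It follows that $d$ and $J$ are real analytic in $x$ outside $K$. So if $d_1=d_2$, or $J_1=J_2$, on $U\times I$, then the same equality holds in all of $\Omega$ for $k=i\kappa$.

To compare two operators, let $u=\varphi+r$ be the wave just defined for $\B_1$. Let $u'=\varphi'+r'$ be the corresponding wave for the transpose of $\B_2$, so that $\B_2(v,r')=-\W_2(v,\varphi')$. Then $T_1(\varphi,\varphi')=\W_1(u,\varphi')$ and $T_2(\varphi,\varphi')=\W_2(\varphi,u')$. Moreover $\W_1(u,r')=-\B_0(r,r')=\W_2(r,u')$. Hence
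\begin{equation}\label{diff}
(T_1-T_2)(\varphi,\varphi')=(\W_1-\W_2)(u,u').
\end{equation}

\section{Determination of the obstacle}\label{sec_obst}

In this section $\kappa$ is fixed, and $A$ and $q$ vanish outside $D$. Let $x_0\in\p D$ be a point at which the local Lipschitz graph is differentiable, as is the case almost everywhere. Put $\nu=\nu(x_0)$, $x_\delta=x_0+\delta\nu$ and $\gamma_0=b(x_0)^2$. Let $\Gamma$ be the fundamental solution of $-\Delta$ with pole at $\nu$, and let $P=\{z:z\cdot\nu<0\}$.

\begin{lem}\label{lem_blow}
As $\delta\to0$,
\begin{equation}\label{blow1}
\delta^{n-2}d(x_\delta,i\kappa)\to\frac{2(1-\gamma_0)}{1+\gamma_0}\int_P|\nabla\Gamma|^2dz .
\end{equation}
Moreover $\|r_{g_{x_\delta}}\|_{H^1(\R^n)}+\|g_{x_\delta}\|_{H^1(D)}\le C\delta^{1-n/2}$, and for every $\varepsilon>0$,
\begin{equation}\label{blow2}
\liminf_{\delta\to0}\delta^{n-3}\int_{\p D\cap B(x_0,\varepsilon)}|u_{x_\delta}|^2dS\ge\frac4{(1+\gamma_0)^2}\int_{\p P}\Gamma^2dS .
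\end{equation}
The last integral is positive, and it is infinite when $n=3$.
\end{lem}

\begin{proof}
Write $g=\delta^{n/2-1}g_{x_\delta}$ and $r=r_g$. For $y\in\overline D$ and small $\delta$ we have $|y-x_\delta|\ge C^{-1}(\delta+|y-x_0|)$. Hence $g$ is bounded in $H^1(D)$. Also $g\to0$ in $L^2(D)$ and in $L^2(\p D)$, and $\nabla g\to0$ in $L^{2n/(n+2)}(D)$. By the Sobolev and trace inequalities, both $\W(g,v)$ and $\W(v,g)$ equal
\[
\int_D(\gamma-1)\nabla g\cdot\nabla v\,dx+o(1)\|v\|_{H^1(D)} .
\]
So $r$ is bounded in $H^1(\R^n)$, and \eqref{GT} gives
\begin{equation}\label{blow3}
\delta^{n-2}d(x_\delta,i\kappa)=-\int_D(\gamma-1)\nabla(g+r)\cdot\nabla g\,dx+o(1).
\end{equation}

Let $g^\delta(z)=\delta^{n/2-1}g(x_0+\delta z)$, and define $r^\delta$ in the same way. The functions $r^\delta$ are bounded in $\dot H^1(\R^n)\subset L^{2n/(n-2)}(\R^n)$. The coefficient $\gamma(x_0+\delta z)$ tends almost everywhere to $\gamma_\infty=\gamma_0 1_P+1_{\R^n\setminus P}$. By dominated convergence,
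\[
(\gamma(x_0+\delta z)-1)\nabla g^\delta\to(\gamma_0-1)1_P\nabla\Gamma\quad\text{in }L^2(\R^n).
\]
Test the equation for $r$ with $\delta^{1-n/2}\phi((y-x_0)/\delta)$, $\phi\in C_0^\infty(\R^n)$. The lower order terms tend to zero as before. Hence every weak limit $r^0$ of $r^\delta$ satisfies
\[
\int\gamma_\infty\nabla r^0\cdot\nabla\phi\,dz=-(\gamma_0-1)\int_P\nabla\Gamma\cdot\nabla\phi\,dz .
\]
The unique solution in $\dot H^1$ is even with respect to $\p P$ and equals $\frac{1-\gamma_0}{1+\gamma_0}\Gamma$ in $P$. Inserting it in \eqref{blow3} gives \eqref{blow1}.

On bounded sets away from $\nu$, the function $g^\delta+r^\delta$ converges weakly in $H^1$, and the trace of its limit on $\p P$ is $2\Gamma/(1+\gamma_0)$. The rescaled boundaries are graphs converging locally uniformly to $\p P$. The traces on these graphs therefore converge locally in $L^2$, and \eqref{blow2} follows.
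\end{proof}

\begin{prop}\label{prop_obst}
Under the assumptions of the first part of Theorem \ref{thm1}, we have $D_1=D_2$, and $a_1=a_2$, $b_1=b_2$ on the common boundary.
\end{prop}

\begin{proof}
If $\p\Omega\subset\overline{D_1}\cap\overline{D_2}$, then $\Omega$ is open and closed in each of the connected sets $D_j^+$, and so $D_1=D_2$. Otherwise we may assume that some point of $\p\Omega$ lies outside $\overline{D_1}$, and hence on $\p D_2$. It has a neighborhood $N$, with closure in $D_1^+$, such that $N\setminus\overline{D_2}$ is connected. Then $N\setminus\overline{D_2}\subset\Omega$.

Choose a point of differentiability $x_0\in N\cap\p D_2$. Then $d_1(x_\delta)=d_2(x_\delta)$. The left side is bounded as $\delta\to0$. The right side is unbounded by \eqref{blow1}, because $b_2(x_0)\ne1$. This is a contradiction, so $D_1=D_2$.

Finally, the limit in \eqref{blow1} is a strictly monotone function of $\gamma_0$. Hence $b_1=b_2$ almost everywhere on the boundary, and everywhere by continuity.
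\end{proof}

\section{From backscattering to forward scattering}\label{sec_forward}

Write $E_\zeta(x)=e^{\zeta\cdot x}$. For $\omega\in\Sp$ and real $\xi\perp\omega$, set
\begin{equation}\label{zeta}
\zeta=\tau\omega+\frac i2\xi,\qquad\zeta'=-\tau\omega+\frac i2\xi,\qquad\tau=\sqrt{\kappa^2+|\xi|^2/4}.
\end{equation}
Both $E_\zeta$ and $E_{\zeta'}$ are annihilated by $-\Delta+\kappa^2$. Let
\[
S_\kappa(\omega,\xi)=(T_1-T_2)(E_\zeta,E_{\zeta'}).
\]

\begin{prop}\label{prop_avg}
If $d_1=d_2$ in $\Omega$ at $k=i\kappa$, then for every $\xi\in\R^n\setminus\{0\}$,
\begin{equation}\label{avg0}
\int_{\Sp\cap\xi^\perp}S_\kappa(\omega,\xi)\,d\omega=0 .
\end{equation}
If $J_1=J_2$ in $\Omega$ at $k=i\kappa$, then
\begin{equation}\label{avg1}
\int_{\Sp\cap\xi^\perp}\omega\,S_\kappa(\omega,\xi)\,d\omega=0 .
\end{equation}
\end{prop}

\begin{proof}
Put $T=T_1-T_2$ and $e=\xi/|\xi|$, and let $t>R$. On the hyperplane $x\cdot e=t$, the map $x\mapsto g_x$ is a Schwartz function with values in $H^1(B_R)$. Its Fourier transform is given by Weyl's plane wave expansion,
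\[
\int_{x\cdot e=t}e^{-i\eta\cdot x}g_x\,dS(x)=\frac{e^{-\lambda t}}{2\lambda}E_{\lambda e-i\eta},\qquad\eta\perp e,\quad\lambda=\sqrt{\kappa^2+|\eta|^2}.
\]
By \eqref{GT} we have $T(g_x,g_x)=0$ on the hyperplane. Parseval's formula gives
\begin{equation}\label{pars}
\int_{e^\perp}e^{-2\lambda t}\,T(E_{\lambda e-i\eta},E_{\lambda e+i\eta})\,\frac{d\eta}{\lambda^2}=0,\qquad t>R .
\end{equation}
Write $\eta=\rho\omega$ with $|\omega|=1$, and put $\lambda=\kappa\cosh z$, $\rho=\kappa\sinh z$. By the uniqueness theorem for the Laplace transform, the function
\[
z\mapsto\int_{\Sp\cap e^\perp}T(E_{\lambda e-i\rho\omega},E_{\lambda e+i\rho\omega})\,d\omega
\]
vanishes for $z>0$. It is entire, so it vanishes identically. Take $z=z_0+i\pi/2$, where $\kappa\sinh z_0=|\xi|/2$. Then $\lambda=i|\xi|/2$ and $\rho=i\tau$, and we obtain \eqref{avg0}.

Next, $J_1-J_2=T(\nabla_xg_x,g_x)-T(g_x,\nabla_xg_x)$. Integrating the components orthogonal to $e$ over the hyperplane gives \eqref{pars} with an additional factor $2i\eta$. The same argument then proves \eqref{avg1}.
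\end{proof}

\section{High frequency solutions of the transmission problem}\label{sec_high}

In this section $\kappa\to\infty$, and all constants are independent of $\kappa$ and $\omega\in\Sp$. We write $x=y+s\omega$ with $y\perp\omega$.

\subsection{A weighted estimate}
Let $\widetilde\B(m,v)=\B(e^{\kappa s}m,e^{-\kappa s}v)$. Explicitly,
\begin{equation}\label{conj}
\begin{aligned}
\widetilde\B(m,v)={}&\widetilde\B_\gamma(m,v)+\int mv\,d\mu\\
&+\int\gamma\big(iA\cdot(m\nabla v-v\nabla m)+(|A|^2-2i\kappa A\cdot\omega)mv\big)dx,
\end{aligned}
\end{equation}
where
\[
\widetilde\B_\gamma(m,v)=\int\gamma\big(\nabla m\cdot\nabla v+\kappa(m\p_sv-v\p_sm)\big)dx .
\]
We shall use the norms $\|m\|_\pm=\|e^{\pm s}\nabla m\|+\sqrt\kappa\,\|e^{\pm s}m\|$. The following estimate is of Agmon's type \cite{Ag}.

\begin{lem}\label{lem_agmon}
Let $\kappa$ be large, and let $\psi$ be a real Lipschitz function with $\p_s\psi\ge1$ and $|\nabla\psi|^2\le\kappa\p_s\psi$. If $e^\psi m\in H^1(\R^n)$, then
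\begin{equation}\label{agmon}
\int e^{2\psi}\big(|\nabla m|^2+\kappa\,\p_s\psi\,|m|^2\big)dx\le C\Re\widetilde\B(m,e^{2\psi}\overline m).
\end{equation}
In particular, if $\|m\|_+<\infty$ and $|\widetilde\B(m,v)|\le M\|v\|_-$ for all $v\in C_0^\infty(\R^n)$, then $\|m\|_+\le CM$. Both statements also hold for $\widetilde\B_\gamma$.
\end{lem}

\begin{proof}
With $v=e^\psi m$, the real part in \eqref{agmon} equals
\[
\int\gamma|(\nabla+iA)v|^2dx+\int\gamma\big(2\kappa\p_s\psi-|\nabla\psi|^2\big)|v|^2dx+\int|v|^2d\mu .
\]
The bracket is at least $\kappa\p_s\psi\ge\kappa$. For large $\kappa$, the terms containing $A$ and $\mu$ are absorbed by means of \eqref{trace}. Since $e^\psi\nabla m=\nabla v-v\nabla\psi$, this proves \eqref{agmon}. The second statement follows by taking $\psi=s$ and using density.
\end{proof}

\subsection{Reference solutions}
Let $\chi=\chi_1(|y|)\chi_2(s)$ be smooth, with $0\le\chi_j\le1$. We take $\chi_1=1$ on $[0,2R]$ and $\chi_1=0$ beyond $3R$. We take $\chi_2=1$ for $s\le3R$, $\chi_2=0$ for $s\ge4R$, and $\chi_2'<0$ in between. Put $f_0=-\p_s\chi\ge0$, a compactly supported function. Let $u_0\in H^1(\R^n)$ solve
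\begin{equation}\label{ref0}
-\operatorname{div}(\gamma\nabla u_0)+\kappa^2\gamma u_0=2\kappa e^{\kappa s}f_0 ,
\end{equation}
and set $m_\omega=e^{-\kappa s}u_0$. Thus
\begin{equation}\label{ref}
\widetilde\B_\gamma(m_\omega,v)=2\kappa\int f_0v\,dx .
\end{equation}

The function $u_0$ is continuous and strictly positive, by the De Giorgi--Nash theorem and the maximum principle \cite[Chapter 8]{GT}. It depends continuously on $\omega$ in $H^1(\R^n)$. Together with its gradient it is $O(e^{-\kappa|x|})$ at infinity, so Lemma \ref{lem_agmon} applies to $m_\omega$ with all the weights used below. In particular,
\begin{equation}\label{refb}
\|m_\omega\|_+\le C\sqrt\kappa .
\end{equation}
Note that $m_\omega$ does not depend on $A$, $q$ or $c$. The next two lemmas prevent it from concentrating and from dying out.

\begin{lem}\label{lem_up}
We have $\|m_\omega\|_{L^{2+4/n}(B_R)}\le C$.
\end{lem}

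\begin{proof}
Let $h=\kappa^{-1/2}$, and cover $B_R$ by a grid of cubes of side $h$ with one edge parallel to $\omega$. Let $Q$ be one of them, containing a point $y_0+s_0\omega$ and lying in the slab $s_0\le s\le s_0+h$. Let $Z$ be the union of the cubes in the same column. The weight
\[
\psi=2s+\min\big(1,\max(0,(s-s_0)/h)\big)-|y-y_0|/h
\]
satisfies the assumptions of Lemma \ref{lem_agmon}, and $\|e^\psi f_0\|^2\le Ch^{n-1}$. By \eqref{agmon} and \eqref{ref},
\[
\int e^{2\psi}\big(|\nabla m_\omega|^2+\kappa\,\p_s\psi\,m_\omega^2\big)dx\le C\kappa h^{n-1}.
\]
Now $\psi$ is bounded below on $Z$, and $\p_s\psi\ge1/h$ on $Q$. Therefore
\[
\int_Z(h^2|\nabla m_\omega|^2+m_\omega^2)\,dx\le Ch^{n-1},\qquad\int_Qm_\omega^2\,dx\le Ch^n .
\]
The Gagliardo--Nirenberg inequality on $Q$ gives
\begin{align*}
\int_Qm_\omega^{2+4/n}dx&\le C\int_Q\big(|\nabla m_\omega|^2+h^{-2}m_\omega^2\big)dx\;\Big(\int_Qm_\omega^2dx\Big)^{2/n}\\
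&\le C\int_Q\big(h^2|\nabla m_\omega|^2+m_\omega^2\big)dx .
\end{align*}
It remains to sum over the cubes of each column, and then over the $O(h^{1-n})$ columns.
\end{proof}

Write $\log^\pm t=\max(0,\pm\log t)$. The next proof uses Picone's identity with a trial density and a trial flux, in the spirit of the Donsker--Varadhan formula \cite{DV}.

\begin{lem}\label{lem_low}
We have $\int_{B_R}\log^-m_\omega\,dx\le C$.
\end{lem}

\begin{proof}
Let $\vartheta$ be the mollification of $\gamma^{-1/2}$ at scale $1/\kappa$. It lies between two positive constants, and it equals $1$ outside $B_R$. The function $\gamma^{-1/2}$ is Lipschitz on each side of $\p D$, and the $1/\kappa$-neighborhood of $\p D$ has volume $O(1/\kappa)$. Hence
\begin{equation}\label{moll}
\int|\nabla\vartheta|^2dx+\kappa^2\int\Big(\gamma\vartheta^2+\frac1{\gamma\vartheta^2}-2\Big)dx\le C\kappa .
\end{equation}

Fix $3R<s_1<s_2<4R$, and let $\eta=\eta_1(|y|)\eta_2(s)$. Here $0\le\eta_1\le1$ is smooth, equal to $1$ on $[0,R]$ and to $0$ beyond $2R$. The function $\eta_2$ is piecewise linear and supported in $[-2R,s_2]$. It rises from $0$ to $1$ on $[-2R,2R]$, equals $1$ on $[2R,s_1]$, and falls to $0$ on $[s_1,s_2]$.

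Put $t=\eta\vartheta$ and $L=\log m_\omega$. Testing \eqref{ref0} with $t^2/u_0$ gives
\[
\int\gamma\,|t(\kappa\omega+\nabla L)-\nabla t|^2dx+2\kappa\int\frac{f_0t^2}{m_\omega}dx=\int\gamma\big(|\nabla t|^2+\kappa^2t^2\big)dx .
\]
We apply the inequality $\gamma|V|^2\ge2Y\cdot V-|Y|^2/\gamma$ with $Y=\kappa\eta\omega/\vartheta$. It bounds the first integrand from below by
\[
2\kappa^2\eta^2+2\kappa\big(\eta^2\p_sL-\eta\p_s\eta-\eta^2\p_s\log\vartheta\big)-\frac{\kappa^2\eta^2}{\gamma\vartheta^2}.
\]
Integrate by parts in $s$, use \eqref{moll}, and divide by $2\kappa$. The result is
\begin{equation}\label{ent}
-\int\p_s(\eta^2)L\,dx+\int\frac{f_0\eta^2}{m_\omega}dx\le C .
\end{equation}

On the slab $s_1<s<s_2$, set $\alpha=-\p_s(\eta^2)$ and $\beta=f_0\eta^2$. Where $\eta>0$, both are positive, and
\[
\alpha\log m_\omega+\frac\beta{m_\omega}\ge\alpha\log\frac\beta\alpha\ge-C .
\]
The last inequality holds because there $\beta/\alpha\ge\eta_2/C$ and $\alpha\le C\eta_2$. So \eqref{ent} implies
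\[
-\int_{|s|<2R}\p_s(\eta^2)L\,dx\le C .
\]
In this region $\p_s(\eta^2)$ is nonnegative and bounded, and it is bounded below by a positive constant on $B_R$. Finally, $\log^+m_\omega\le m_\omega$ has bounded integral over $\supp\eta$, by \eqref{refb}. The claim follows.
\end{proof}

\subsection{The weight on the space of lines}
We equip the oriented lines $\ell=y+\R\omega$ with the measure $d\ell=dy\,d\omega$.

\begin{prop}\label{prop_w}
There is a sequence $\kappa\to\infty$ along which $\gamma m_\omega m_{-\omega}$ converges weakly in $L^{1+2/n}(\Sp\times B_R)$. The limit $w(\omega,x)$ depends only on the oriented line $x+\R\omega$, and it is positive almost everywhere.
\end{prop}

\begin{proof}
A weak limit $w\ge0$ exists by Lemma \ref{lem_up}. The functional $u\mapsto\iint\log^-u$ is convex and, by Fatou's lemma, lower semicontinuous on nonnegative functions. It is therefore weakly lower semicontinuous. Lemma \ref{lem_low} gives $\iint\log^-w<\infty$, so $w>0$ almost everywhere.

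Let $\phi\in C_0^\infty(B_R)$. Test the equation \eqref{ref} for $m_\omega$ with $\phi m_{-\omega}$, test the equation for $m_{-\omega}$ with $\phi m_\omega$, and subtract. Both sources vanish in $B_R$, so
\[
2\kappa\int\gamma m_\omega m_{-\omega}\,\omega\cdot\nabla\phi\,dx=\int\gamma\,\nabla\phi\cdot(m_\omega\nabla m_{-\omega}-m_{-\omega}\nabla m_\omega)\,dx .
\]
The right side is $O(\sqrt\kappa)$ by \eqref{refb}. Hence $\omega\cdot\nabla_xw=0$ in $\Sp\times B_R$, and $w$ is constant on chords.
\end{proof}

In particular, $w$ is integrable over the set of lines that meet $K_1\cup K_2$.

\subsection{Asymptotics of the total wave}
Put
\[
\theta(x)=\int_0^\infty A(x+t\omega)\cdot\omega\,dt .
\]

\begin{prop}\label{prop_asym}
Let $\zeta$ be as in \eqref{zeta}, with $\xi$ in a fixed bounded set, and write $E_\zeta+r_{E_\zeta}=e^{\kappa s}m$ in $B_R$. Then $\|m\|_{L^2(B_R)}\le C$ and $\|\nabla m\|_{L^2(B_R)}\le C\sqrt\kappa$. Moreover, as $\kappa\to\infty$,
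\[
\big\|m-e^{i\xi\cdot x/2+i\theta}m_\omega\big\|_{L^2(B_R)}\to0,
\]
uniformly in $\omega$ and $\xi$.
\end{prop}

\begin{proof}
Define $m=e^{-\kappa s}(\chi E_\zeta+r_{E_\zeta})$ on all of $\R^n$. Then $\|m\|_+<\infty$. Since $\chi=1$ near $\overline{B_R}$ and $\tau-\kappa=O(1/\kappa)$, we have
\begin{equation}\label{src}
\begin{aligned}
\widetilde\B(m,v)&=-\int(2\zeta\cdot\nabla\chi+\Delta\chi)\,e^{(\tau-\kappa)s+i\xi\cdot x/2}v\,dx\\
&=2\kappa\int e^{i\xi\cdot x/2}f_0v\,dx+O(1)\|v\|_- .
\end{aligned}
\end{equation}
Lemma \ref{lem_agmon} gives $\|m\|_+\le C\sqrt\kappa$, which proves the two bounds.

Given $\varepsilon>0$, choose a real $A_\varepsilon\in C_0^\infty(B_R)$ with $\|A-A_\varepsilon\|_{L^{n+2}}\le\varepsilon$. Let $\theta_\varepsilon$ be the corresponding phase, and put $\alpha=e^{i\xi\cdot x/2+i\theta_\varepsilon}$. Then
\[
|\nabla\alpha|\le C_\varepsilon,\qquad\p_s\alpha=-i(A_\varepsilon\cdot\omega)\alpha,\qquad\alpha=e^{i\xi\cdot x/2}\ \text{ on }\supp f_0 .
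\]
A direct computation shows that
\begin{align*}
\widetilde\B_\gamma(\alpha m_\omega,v)={}&\widetilde\B_\gamma(m_\omega,\alpha v)-2\kappa\int\gamma(\p_s\alpha)m_\omega v\,dx\\
&+\int\gamma\nabla\alpha\cdot(m_\omega\nabla v-v\nabla m_\omega)\,dx .
\end{align*}
We insert this in \eqref{conj} and use \eqref{ref} and \eqref{src}. Apart from the sources, each term without a factor $\kappa$ is at most $C_\varepsilon\kappa^{-1/2}\|m_\omega\|_+\|v\|_-$. For the term containing $\mu$, this follows from \eqref{trace}. In view of \eqref{refb}, we obtain
\[
\widetilde\B(\alpha m_\omega-m,v)=2i\kappa\int\gamma\,(A_\varepsilon-A)\cdot\omega\,\alpha m_\omega v\,dx+O_\varepsilon(1)\|v\|_- .
\]
By H\"older's inequality and Lemma \ref{lem_up}, $\|(A_\varepsilon-A)m_\omega\|\le C\varepsilon$. Lemma \ref{lem_agmon} now gives
\[
\|\alpha m_\omega-m\|_{L^2(B_R)}\le C\varepsilon+C_\varepsilon\kappa^{-1/2}.
\]
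Finally, $\|\theta-\theta_\varepsilon\|_{L^{n+2}(B_R)}\le C\varepsilon$. By Lemma \ref{lem_up} again, replacing $\theta_\varepsilon$ by $\theta$ costs at most $C\varepsilon$. Let $\kappa\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{The inverse transmission problem. Proofs of the main results}\label{sec_inv}

By Proposition \ref{prop_obst}, or by assumption in Theorem \ref{thm2}, the two operators have the same $D$ and the same boundary values of $b$. We use the same extension of $b$ to $\overline D$ for both. They then have the same $\gamma$, $m_\omega$ and $w$. By \eqref{mu},
\begin{equation}\label{mudiff}
d(\mu_1-\mu_2)=\gamma(q_1-q_2)\,dx+b(c_1-c_2)\,dS|_{\p D}.
\end{equation}
For a function $f$, let $Xf(\ell)$ be its integral over $\ell$. For a vector field $F$, let $XF=\Phi_F$. We abbreviate $\Phi_j=\Phi_{A_j}$.

\subsection{Recovery of the magnetic field}\label{sub_mag}
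Apply \eqref{diff} with $\varphi=E_\zeta$ and $\varphi'=E_{\zeta'}$, and write $u=e^{\kappa s}m$, $u'=e^{-\kappa s}m'$. This gives
\begin{equation}\label{S}
\begin{aligned}
S_\kappa(\omega,\xi)={}&\int i\gamma(A_1-A_2)\cdot\big(-2\kappa\omega\,mm'+m\nabla m'-m'\nabla m\big)dx\\
&+\int\gamma(|A_1|^2-|A_2|^2)\,mm'\,dx+\int mm'\,d(\mu_1-\mu_2).
\end{aligned}
\end{equation}
We apply Proposition \ref{prop_asym} to $m$ with $(A_1,\omega)$, and to $m'$ with $(-A_2,-\omega)$. Locally uniformly in $\xi$, and uniformly in $\omega$,
\begin{equation}\label{prod}
\big\|mm'-e^{i\xi\cdot x+i\Theta}m_\omega m_{-\omega}\big\|_{L^1(B_R)}\to0,
\end{equation}
where
\[
\Theta(\omega,x)=\int_0^\infty A_1(x+t\omega)\cdot\omega\,dt+\int_{-\infty}^0A_2(x+t\omega)\cdot\omega\,dt .
\]
By the bounds in that proposition and \eqref{trace}, all terms in \eqref{S} without the factor $\kappa$ are $O(\sqrt\kappa)$. Thus
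\begin{equation}\label{S1}
-\frac{S_\kappa(\omega,\xi)}{2\kappa}=\int i(A_1-A_2)\cdot\omega\,e^{i\xi\cdot x+i\Theta}\,\gamma m_\omega m_{-\omega}\,dx+o(1).
\end{equation}

Let $\widehat f\in C_0^\infty(\R^n)$. Multiply \eqref{avg0} by $\widehat f(\xi)/|\xi|$ and integrate in $\xi$. We use the two formulas
\begin{gather*}
\int_{\R^n}\int_{\Sp\cap\xi^\perp}(\,\cdot\,)\,d\omega\,\frac{d\xi}{|\xi|}=\int_{\Sp}\int_{\omega^\perp}(\,\cdot\,)\,d\xi\,d\omega,\\
\int_{\omega^\perp}\widehat f(\xi)e^{i\xi\cdot x}d\xi=(2\pi)^{n-1}Xf(x+\R\omega).
\end{gather*}
Passing to the limit in \eqref{S1} along the sequence of Proposition \ref{prop_w}, we get
\[
\int_{\Sp}\int_{B_R}i(A_1-A_2)\cdot\omega\,e^{i\Theta}\,w\,Xf\,dx\,d\omega=0 .
\]
Both $w$ and $Xf$ are constant along each line. Along a line we have $\p_s\Theta=-(A_1-A_2)\cdot\omega$, and $\Theta$ passes from $\Phi_1$ at $s=-\infty$ to $\Phi_2$ at $s=+\infty$. Hence
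\begin{equation}\label{id0}
\int w\,(e^{i\Phi_1}-e^{i\Phi_2})\,Xf\,d\ell=0 .
\end{equation}
This extends by density to Schwartz functions $f$. By mollification and dominated convergence, it then extends to all bounded compactly supported $f$.

If $J_1=J_2$, we argue in the same way with \eqref{avg1} and obtain
\begin{equation}\label{id1}
\int w\,(e^{i\Phi_1}-e^{i\Phi_2})\,XF\,d\ell=0
\end{equation}
for all bounded compactly supported vector fields $F$.

We claim that $\Phi_1=\Phi_2$ almost everywhere.

In case (B), take $F=A_1-A_2$ in \eqref{id1}. The imaginary part is
\[
\int w\,(\sin\Phi_1-\sin\Phi_2)(\Phi_1-\Phi_2)\,d\ell=0 .
\]
Since $w>0$ and the sine is strictly increasing on $(-\pi/2,\pi/2)$, the claim follows.

In case (A), take $f=1_{B_R}$ in \eqref{id0}. The real part shows that $\cos\Phi_1=1$, so $\Phi_1\in2\pi\mathbb Z$ almost everywhere. The Fourier transform of $\phi=\Phi_1(\omega,\cdot)$ on $\omega^\perp$ is $\omega\cdot\widehat{A_1}$. The first of the two formulas above therefore shows that $\phi\in H^{1/2}(\omega^\perp)$ for almost every $\omega$. An integer valued function of class $H^{1/2}$ is constant, see \cite{BBM}, and in our case the proof is short. As $\phi$ takes values in $2\pi\mathbb Z$,
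\[
2\pi\|\phi(\cdot+h)-\phi\|_{L^1}\le\|\phi(\cdot+h)-\phi\|_{L^2}^2=o(|h|).
\]
Adding $O(1/|h|)$ such increments moves $\phi$ off its own support, so $\|\phi\|_{L^1}=0$. This proves the claim.

Consequently $\omega\cdot(\widehat{A_1}-\widehat{A_2})(\xi)=0$ whenever $\omega\perp\xi$. So $A_1-A_2$ is curl free, and $A_1-A_2=\nabla\psi$ for a real Lipschitz function $\psi$. This function is constant in $\Omega$, and we normalize it to vanish there. Multiplication by $e^{i\psi}$ preserves the domain of \eqref{form}. Conjugating $H_1$ by it replaces $A_1$ with $A_2$, and changes neither $c_1$, nor $q_1$, nor the data. From now on we assume that $A_1=A_2=:A$.

\subsection{Recovery of the coefficient $c$}
This step is needed only for Theorem \ref{thm1}. Fix $\kappa$, and put $\mu=\mu_1-\mu_2$. For $x\in D^+$, let $u_1$ and $u_2$ be the waves of the two operators generated by a point source at $x$. The wave for the transpose of $\B_2$ is $\overline{u_2}$. The difference $e=u_2-u_1$ lies in $H^1(\R^n)$ and satisfies $\B_2(e,v)=\int u_1v\,d\mu$. By \eqref{GT} and \eqref{diff},
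\[
0=d_2-d_1=\int u_1\overline{u_2}\,d\mu=\int|u_1|^2d\mu+\B_2(e,\overline e)\ge\int|u_1|^2d\mu .
\]
This is a monotonicity identity of a well known kind, compare \cite{KSS}.

Suppose that $c_1\ne c_2$. After interchanging the indices if necessary, there are a point of differentiability $x_0\in\p D$ and $\varepsilon>0$ such that $c_1-c_2\ge\varepsilon$ on $\p D\cap B(x_0,2\varepsilon)$. Take $x=x_\delta$, and let $O=D\cup(B_R\setminus B(x_0,\varepsilon))$.

Let $\eta\in C_0^\infty(B_R)$ vanish on $B(x_0,\varepsilon)$ and equal $1$ on $\overline D\setminus B(x_0,2\varepsilon)$. Testing the equation for $u_1$ with $\eta^2\overline{u_1}$ gives $\|\eta u_1\|_{H^1}\le C\|u_1\|_{L^2(O)}$. This controls the trace of $u_1$ on $\p D\setminus B(x_0,2\varepsilon)$. So the inequality above and \eqref{mudiff} yield
\begin{equation}\label{cineq}
\int_{\p D\cap B(x_0,2\varepsilon)}|u_1|^2dS\le C\|u_1\|_{L^2(O)}^2 .
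\end{equation}

By Lemma \ref{lem_app}, $u_1$ is bounded in $L^p(O)$ as $\delta\to0$, for every $1<p<n/(n-2)$. If $n=3$, the right side of \eqref{cineq} is therefore bounded, while the left side tends to infinity by \eqref{blow2}.

If $n\ge4$, we interpolate with the bound $\|u_1\|_{L^{2n/(n-2)}(O)}\le C\delta^{1-n/2}$, which follows from Lemma \ref{lem_blow}. The right side of \eqref{cineq} is then $O(\delta^{4-n-\epsilon})$ for every $\epsilon>0$. The left side is at least $\delta^{3-n}/C$, by \eqref{blow2}.

In both cases we have a contradiction. Hence $c_1=c_2$.

\subsection{Recovery of the electric potential}
Put $p=q_1-q_2$. Now $A_1=A_2$ and $c_1=c_2$, so \eqref{S} and \eqref{mudiff} reduce to
\[
S_\kappa(\omega,\xi)=\int\gamma p\,mm'\,dx .
\]
Moreover $\Theta=\Phi_A$ is constant along lines. Using \eqref{prod} and \eqref{avg0} exactly as in Subsection \ref{sub_mag}, we obtain
\[
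\int w\,e^{i\Phi_A}\,Xp\;Xf\,d\ell=0
\]
for all bounded compactly supported $f$. Take $f=p$ and pass to real parts:
\[
\int w\cos\Phi_A\,(Xp)^2\,d\ell=0 .
\]
In both cases (A) and (B) we have $\cos\Phi_A>0$ almost everywhere. Hence $Xp=0$, and $p=0$ by the Fourier slice formula. This proves Theorems \ref{thm1} and \ref{thm2}.

\subsection{Proof of Corollary \ref{cor}}
Let $\Sigma$ be the hypersurface. By Section \ref{sec_prel}, it is enough to show that a real valued, real analytic function $F$ on $\Omega$ that vanishes on $\Sigma$ vanishes identically. If it does not, then some derivative $\p^\alpha F$ vanishes on $\Sigma$, while $\nabla\p^\alpha F$ is nonzero at a point of $\Sigma$. Near this point $\Sigma$ coincides with the analytic hypersurface $\{\p^\alpha F=0\}$, contrary to the assumption. \qed

\appendix

\section{An integral bound for point sources}\label{app}

\begin{lem}\label{lem_app}
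Fix $\kappa\ge\kappa_0$ and $1<p<n/(n-2)$. There is a constant $C$ such that $\|u_x\|_{L^p(O)}\le C$ for all $x\in B_R\setminus K$ and all measurable sets $O\subset B_R$ at positive distance from $x$.
\end{lem}

\begin{proof}
Let $f$ be bounded and vanish outside $O$, and let $z\in H^1(\R^n)$ solve $\B(v,z)=\int fv\,dx$ for all $v$. Then $\int fu_x\,dy=z(x)$. By duality it suffices to prove that $\sup_{B_R}|z|\le C\|f\|_{L^{p'}}$, where $p'>n/2$ is the conjugate exponent.

Let $0\le\phi\in C_0^\infty(\R^n)$, and take $v=\phi\,\overline z\,(|z|^2+\epsilon^2)^{-1/2}$. Passing to real parts and letting $\epsilon\to0$, we obtain Kato's inequality
\[
\int\gamma\nabla|z|\cdot\nabla\phi\,dx\le\int|f|\phi\,dx+C\int|z|\phi\,dx+C\int_{\p D}|z|\phi\,dS .
\]
Since $\p D$ is Lipschitz, there is a vector field $Y\in C_0^\infty(\R^n,\R^n)$ with $Y\cdot\nu\ge1$ almost everywhere on $\p D$. The last integral is then at most $\int_D\operatorname{div}(Y|z|\phi)\,dx$. So $|z|$ is a weak subsolution of a uniformly elliptic equation in divergence form, with bounded real coefficients and right hand side $|f|$. For such subsolutions, \cite[Theorem 8.17]{GT} gives
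\[
\sup_{B_R}|z|\le C\big(\|z\|_{L^2(B_{2R})}+\|f\|_{L^{p'}}\big),\qquad p'>n/2 .
\]
Finally, $\|z\|_{H^1}\le C\|f\|_{L^{p'}}$ by coercivity and the Sobolev inequality.
\end{proof}

\end{document}
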